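# Thermodynamics of rotating charged AdS black holes in rainbow gravity: the complete phase diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the phase diagram of Kerr–Newman–AdS black holes in rainbow gravity, with the probe momentum fixed by the uncertainty principle. The dispersion relation may contain any finite sum of subluminal power corrections, and the test particle may be massive. For every fixed charge and angular momentum, not both zero, we prove that there is exactly one critical point and one first-order line, with mean-field exponents. The critical temperature and pressure obey sharp upper bounds that are independent of charge and spin. For static black holes at fixed potential we find a critical point that Einstein gravity does not have. For a single correction of order $n$ with cutoff energy $E_*$, it exists if and only if $(n-2)(1-m^2/E_*^2)>1$. The test particle mass $m$ can therefore change the type of the phase diagram.

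## I. Introduction

Several approaches to quantum gravity suggest that Lorentz symmetry is deformed near the Planck energy $E_P$. In gravity's rainbow, proposed by Magueijo and Smolin [1], a test particle of mass $m$ obeys

$$E^2f^2(E/E_P)-p^2g^2(E/E_P)=m^2 .\tag{1}$$

It sees a metric whose time and space frames are rescaled by $1/f$ and $1/g$. We take

$$f=1,\qquad g^2=1-\sum_i\eta_i\,(E/E_P)^{n_i},\qquad \eta_i>0,\quad n_i>0,\tag{2}$$

where the sum is finite and nonempty. A single term gives the widely used relation of Ref. [2]. We denote the positive zero of $g$ by $E_*$ and assume $0\le m<E_*$.

Ali, Faizal and Khalil [3] obtained rainbow temperatures and entropies for charged and rotating black holes by setting the probe energy equal to the inverse areal radius. Gim and Kim [4] fixed the probe momentum instead, and Kim, Kim and Park [5] applied this to Schwarzschild–AdS black holes with $n=2$. Mu, Wang and Yang [6] treated general $n$ for the Schwarzschild black hole and a static uncharged black string.

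Li, He, Ding, Hu and Deng [7] studied static charged AdS black holes with $n=2$ and a massive probe. They computed the critical point and exhibited the heat capacity branches and the swallow tail numerically. They also found that $m$ only rescales the thermodynamic quantities. In Einstein gravity the van der Waals analogy goes back to Refs. [8–10], and Lee, Lee and Thakur [11] recently proved that the Kerr–Newman–AdS critical point is unique. Their proof uses the fact that $M^2$ is a Laurent polynomial in the entropy, which fails in rainbow gravity.

In this paper we obtain the global phase diagram for all the functions (2), all probe masses, and arbitrary charge and spin. For general exponents Eq. (1) cannot be solved explicitly. We avoid solving it by writing the temperature as the ratio of a black hole factor to a rainbow factor, and proving opposite convexity properties for the two.

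In Sec. II we derive the temperature and count the divergences of the heat capacity. In Sec. III we find the phase diagrams at fixed charge and at fixed potential. Sec. IV concludes.

## II. The thermal stability

Let $r$ be the areal radius of the undeformed horizon, so that $S_0=\pi r^2$. The pressure is $P=3/(8\pi l^2)>0$ and the mass is the enthalpy [12]. Define

$$\lambda=\frac{r^2}{l^2},\quad q=\frac{Q^2}{r^2},\quad x=\frac{4J^2}{r^4},\quad L=1+\lambda,\quad N=L+q,\quad H=N^2+xL .\tag{3}$$

The Kerr–Newman–AdS mass formula [10] and the temperature $T_0=\partial M/\partial S_0$ are

$$M=\frac r2\sqrt H,\qquad T_0=\frac{F}{4\pi r\sqrt H},\qquad F=NF_0-x,\quad F_0=1+3\lambda-q .\tag{4}$$

The model is defined by $T=gT_0$ [3] and by the uncertainty relation $p=1/r$ [4,7]. Then $g$ depends only on the area, and the first law integrates to

$$S=2\pi\int_0^r\frac{r\,dr}{g}.\tag{5}$$

For $J=0$ and $n=2$ this is the model of Ref. [7]. We assume $(Q,J)\neq(0,0)$ until the last part of Sec. III.

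Put $y=p^2=1/r^2$, and let a prime denote $\partial_y$ at fixed $P,Q,J$. Then

$$T=\frac{Y}{4\pi W},\qquad Y=\frac{yF}{\sqrt H},\qquad W=\frac pg .\tag{6}$$

The heat capacity at fixed $P,Q,J$ is

$$C=\frac{\pi r^2}{g\,(a-b)},\qquad a=\frac{yW'}{W},\qquad b=\frac{yY'}{Y}.\tag{7}$$

So a black hole with $T>0$ is unstable exactly when $b>a$.

**The rainbow factor.** We parametrize the dispersion relation by $u=pg=\sqrt{E^2-m^2}$, which runs from $0$ to $u_*=\sqrt{E_*^2-m^2}$. Write $D=u\,d/du$ and

$$\gamma=g^2,\quad z=\frac{u^2}{E^2}\in(0,1],\quad w_i=n_iz\,\eta_i\Big(\frac E{E_P}\Big)^{n_i},\quad \sigma_i=(n_i-2)z,$$

with $w=\sum_iw_i$ and $\nu=w/\gamma$. Since $y=u^2/\gamma$ and $W=u/\gamma$, we have

$$D\gamma=-w,\qquad Dw_i=(2+\sigma_i)w_i>0,\qquad D\sigma_i=2\sigma_i(1-z),$$

$$Dy=(2+\nu)y,\qquad DW=(1+\nu)W .$$

Thus $y$ increases from $0$ to $\infty$, and each radius determines one probe energy. These relations give

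$$a=\frac{1+\nu}{2+\nu},\qquad W'=\frac au,\qquad yW''=-\frac{A}{u\gamma(2+\nu)^3},\tag{8}$$

where

$$A=2\gamma+3w-Dw=2\gamma+\sum_iw_i(1-\sigma_i).\tag{9}$$

In particular $W'>0$ and $1/2<a<1$, with $a\to1/2$ as $y\to0$. One more differentiation gives

$$A-DA=2\gamma+\sum_iw_i\big[(\sigma_i+1-z)^2+z(2-z)\big]>2\gamma .\tag{10}$$

Hence $A/u$ is strictly decreasing. The function $A$ starts positive and has at most one zero, which is simple.

Because $Dw>0$, we have $A<\gamma(2+3\nu)$ and $D\nu>\nu^2$. Where $A>0$, it follows that

$$D\ln(-yW'')=-\frac{A-DA}{A}+\nu-\frac{3D\nu}{2+\nu}<-\frac2{2+3\nu}+\frac{2\nu(1-\nu)}{2+\nu}<0 .$$

The last step uses $2\nu(1-\nu)\le1/2$. Therefore

$$(yW'')'>0\quad\text{wherever}\quad W''<0 .\tag{11}$$

**The region of possible instability.** Differentiating Eq. (4), we get

$$b-\frac12=\frac F{2H}-\frac ZF,\qquad Z=2(3\lambda^2+2\lambda+q^2+x).\tag{12}$$

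For $F>0$, the inequalities $F\le NF_0$ and $H\ge N^2$ give

$$b\le\frac12+\frac{N(4-3N)-4x}{2NF_0}=\frac{1-2q}{F_0}-\frac{2x}{NF_0}<\frac1{1+3\lambda}.\tag{13}$$

Since $a>1/2$, every state with $T>0$ and $b\ge a$ lies in the region

$$\mathcal R:\qquad 4x<N(4-3N).\tag{14}$$

At fixed $P$ this region is an interval of $y$, possibly empty. Indeed, $N$ and $x$ are convex in $y$, while $N(4-3N)$ is concave and decreasing for $N\ge1$. In $\mathcal R$ we have $1<L\le N<4/3$, $x<1/4$ and $F>5/12$.

**The black hole factor.** We now show that

$$Y''<0\quad\text{and}\quad (yY'')'\le0\qquad\text{in }\mathcal R .\tag{15}$$

With $K=y\sqrt H=2My^{3/2}$ we have $Y=3K-2yK'$. Expand $K(y+\epsilon y)=y\sum_jc_j\epsilon^j$. Then

$$-yY''=2(c_2+6c_3),\qquad -y(yY'')'=2(c_2+15c_3+24c_4).\tag{16}$$

The coefficients are fixed by

$$\Big(\sum_jc_j\epsilon^j\Big)^2=\big[N+(1+2q)\epsilon+q\epsilon^2\big]^2+x(1+\epsilon)^3(L+\epsilon).$$

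To solve this identity, introduce the nonnegative quantities

$$e_1=\frac{(2L-1)qN}{H},\qquad e_2=\frac{xL(3L-1)}{2H},\qquad e=e_1+e_2,$$

$$\omega=\frac{3L-1+q}{N}\,e_1+\frac{3L-1}{2L}\,e_2,\qquad \chi=\frac{q\,[L(3L-1)-q(L-1)]}{H}.$$

Comparing powers of $\epsilon$ gives $c_0^2=H$ and

$$\begin{aligned}
\kappa\equiv c_1/c_0&=(1+e)/L,\\
c_0c_2&=Nq+xv/2, &v&=3L-\omega,\\
c_0c_3&=x\mu/2, &\mu&=L-\chi-3e+\kappa\omega,\\
2c_0c_4&=q^2+x-c_2^2-2c_1c_3 .
\end{aligned}\tag{17}$$

We first bound $e$. Let

$$B=N-4q(2L-1)=(4-3N)+4\lambda(1-2q)>0 .$$

Then $H(1-4e)=NB-3xL(2L-1)$. Using Eq. (14), $\lambda<1/3$ and $4-3N\le1-2q$, we find

$$3xL(2L-1)\le\tfrac34N(4-3N)\,[1+\lambda(3+2\lambda)]\le N\,[(4-3N)+3\lambda(1-2q)]\le NB .$$

Hence $e\le1/4$ and $3/4\le\kappa\le5/4$.

Next, $L<4/3$ gives $\omega\le\frac94e_1+\frac98e_2$. We also have $\chi\le2e_1$, because $3L-1\le2(2L-1)$ and $L\le N$. In the other direction, $\chi-\frac32e_1=qB/(2H)\ge0$. Inserting these bounds in Eq. (17), we obtain

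$$\tfrac{12}5\le v\le3L,\qquad -\tfrac14\le\mu\le L-\tfrac32e .\tag{18}$$

The first part of Eq. (15) follows, since $q$ and $x$ are not both zero:

$$c_0(c_2+6c_3)=Nq+x\big(\tfrac v2+3\mu\big)\ge Nq+\tfrac9{20}x>0 .$$

For the second part we write

$$c_0(c_2+15c_3+24c_4)=c_0c_2+12(q^2+x-c_2^2)-(24\kappa-15)\,c_0c_3\tag{19}$$

and estimate the three terms in turn.

1. Since $H\ge L^2\ge2L-1$ and $x<1/4$, we have $Nq\ge e_1\ge4xe_1$. Thus $c_0c_2\ge(4e_1+6/5)x$.

2. From $0<v\le3L$,
$$q^2+x-c_2^2=x\Big[1+\frac{q^2L-Nqv-xv^2/4}{H}\Big]\ge x\big(1-3e_1-\tfrac94e_2\big).$$

3. Since $24\kappa-15>0$,
$$(24\kappa-15)\mu\le24(1+e)+\tfrac{45}2e-15L-\frac{36e(1+e)}L .$$
The right side decreases with $L\ge1$, because $36e(1+e)<15$. It is therefore at most $9+\frac{21}2e-36e^2<10$, and the last term of Eq. (19) is at least $-5x$.

The sum is at least $(41/5-32e)x\ge0$. This proves Eq. (15).

**The dependence on the pressure.** Consider a state with $T>0$ and $b\ge a$, and vary $\lambda$ at fixed $r,Q,J$. We have

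$$\partial_\lambda F=F_0+3N,\qquad \partial_\lambda H=2N+x,\qquad \partial_\lambda Z=4(1+3\lambda).$$

Put $\rho=F/H$, so that $0<\rho\le F_0/N$. Since $b>1/2$ means $Z/F<F/(2H)$, Eq. (12) gives

$$H\,\partial_\lambda b\le F_0+3N-\Big[N\rho+\frac{4(1+3\lambda)}{\rho}\Big].$$

The bracket decreases with $\rho$ on this range, because $N\rho^2\le F_0^2\le4(1+3\lambda)$. At $\rho=F_0/N$ it is at least $F_0+4N$. Hence

$$\partial b/\partial P<0\quad\text{whenever } T>0 \text{ and } b\ge a .\tag{20}$$

**The divergences of the heat capacity.** Since $Y''<0$ in $\mathcal R$, the part of $\mathcal R$ where $Y'>0$ is an interval $I$ at fixed $P$. It contains all states with $T>0$ and $b\ge a$. On $I$ define

$$\psi=Y'/W'>0,\qquad \Delta=\psi W-Y=Y(b-a)/a .$$

Then $\Delta'=W\psi'$. At a stationary point of $\psi$ we have $Y''=\psi W''$, so $W''<0$ there. Eqs. (11) and (15) then give

$$yW'\psi''=(yY'')'-\psi\,(yW'')'<0 .\tag{21}$$

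Every stationary point of $\Delta$ is thus a nondegenerate maximum, so there is at most one. Consequently $\Delta$ has at most two zeros, counted with multiplicity.

The function $F=3\lambda^2+4\lambda+1+2Q^2/l^2-q^2-x$ increases strictly with $r$. So $T(r)$ rises from zero at a unique extremal radius, stays positive, and tends to infinity. It follows that $\partial_rT$ has no zero, one double zero, or two simple zeros.

It remains to see how these cases are ordered in $P$. Unstable states exist at small $P$: letting $P\to0$ and then $y\to0$ gives $b\to1$ and $a\to1/2$. They do not exist at large $P$, because $\mathcal R$ requires

$$\max(3Q^2,4|J|)<r^2<l^2/3 .\tag{22}$$

Let $P_c$ be the supremum of the pressures that admit an unstable state. Lowering $P$ at fixed $r$ keeps a state in $\mathcal R$. By Eq. (20), a state with $T>0$ and $b\ge a$ is therefore unstable at every lower pressure. So $\partial_rT$ has two simple zeros for $P<P_c$ and none for $P>P_c$.

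By Eq. (22) and $F>5/12$, unstable states accumulate as $P\to P_c$ at a state with $T>0$ and $b\ge a$. Instability is an open condition, so no state is unstable at $P_c$ itself, and this limit is a double zero. We have proved the following.

**Result 1.** *For any rainbow function (2), any $0\le m<E_*$ and any $(Q,J)\ne(0,0)$, there is a pressure $0<P_c<\infty$ with these properties.*

- *For $P>P_c$, the heat capacity is finite and positive for all nonextremal black holes.*
- *For $P<P_c$, it diverges at exactly two radii $r_1<r_2$ and is negative exactly between them. This interval grows as $P$ decreases.*
- *For $P=P_c$, it diverges at one radius $r_c$, where $\partial_rT=\partial_r^2T=0$, $\partial_r^3T>0$ and $\partial_r\partial_PT>0$.*

The last two signs come from Eqs. (21) and (20).

## III. The phase transitions in extended phase space

**Fixed charge and angular momentum.** The thermodynamic volume is

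$$V=\frac{\partial M}{\partial P}=\frac{2\pi r^3}{3}\,\frac{2N+x}{\sqrt H},\qquad \frac r2\,\partial_r\ln V=\frac{F_0+3N}{2N+x}-\frac F{2H}.\tag{23}$$

The last expression is positive, because

$$(2N+x)F\le2N^2F_0+3xNL<2H(F_0+3N)\qquad\text{for } F>0 .$$

So $V$ increases with $r$, and the Maxwell relation gives $(\partial T/\partial P)_S=(\partial V/\partial S)_P>0$.

At a given temperature $T$, the equilibrium radius minimizes

$$G(r)=M-TS(r),\qquad \partial_rG=\big[T(r)-T\big]\,\partial_rS .\tag{24}$$

By Result 1, $G$ has a single local minimum unless $P<P_c$ and $T(r_2)<T<T(r_1)$. In that range it has two, at $r_s<r_1$ and $r_l>r_2$. Their difference $\delta G=G(r_l)-G(r_s)$ satisfies

$$\partial_T\delta G=-(S_l-S_s)<0,\qquad \partial_P\delta G=V_l-V_s>0 .$$

Eq. (24) shows that $\delta G>0$ at $T=T(r_2)$ and $\delta G<0$ at $T=T(r_1)$. Hence there is exactly one coexistence temperature $T_{co}(P)$. It is analytic by the implicit function theorem, and

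$$\frac{dT_{co}}{dP}=\frac{V_l-V_s}{S_l-S_s}>0 .\tag{25}$$

As $P\to P_c$, both $r_1$ and $r_2$ tend to $r_c$, so $T_{co}\to T_c\equiv T(r_c,P_c)$.

For the other end of the line, fix $T>0$ and let $P\to0$. On the small branch $G\ge-TS(r_1)$, which stays bounded because $r_1$ decreases. On the other hand $\min G\to-\infty$, since $M\sim r/2$ at $P=0$ and $S\ge\pi r^2$. The large black hole eventually dominates, so $T_{co}\to0$.

Near the critical point, with subscripts denoting derivatives,

$$T-T_c=T_P\,\delta P+T_{rP}\,\delta P\,\delta r+\tfrac16T_{rrr}\,\delta r^3+\cdots .$$

All three coefficients are positive, and $V_r>0$. This is the nondegenerate Landau form. It gives $V_l-V_s\propto(T_c-T)^{1/2}$, a compressibility proportional to $|T-T_c|^{-1}$, and $\delta P\propto\delta V^3$ on the critical isotherm. The heat capacity at fixed volume tends to the finite value $-TV_P/T_P^2$.

**Bounds on the critical point.** Consider the two functions

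$$\Theta\equiv\frac W{W'}-y=\frac{u^2}{\gamma+w},\qquad \frac1{W'}=u\,\frac{2\gamma+w}{\gamma+w}.\tag{26}$$

Both extend analytically to $u=u_*$, and their $u$-derivatives have the sign of $A$. Let $u_0$ be the zero of $A$ if $A(u_*)<0$, and let $u_0=u_*$ otherwise. Both functions are maximal at $u_0$. We set

$$8\pi P_{\max}=\Theta(u_0),\qquad 4\pi T_{\max}=1/W'(u_0).\tag{27}$$

At the critical point, Eq. (13) gives $a=b<1/(1+3\lambda)$. This says $8\pi P_c=3\lambda y<\Theta$. It also gives $Y\le y(1+3\lambda)<y/a$, which says $4\pi T_c<1/W'$. Thus $P_c<P_{\max}$ and $T_c<T_{\max}$.

Both bounds are sharp. Fix $y$ and $P$ with $8\pi P<\Theta(y)$. As $(Q,J)\to(0,0)$ we have $b\to1/(1+3\lambda)>a$, so this state becomes unstable and $P<P_c$. Its temperature is below $T(r_1(P),P)$, which increases with $P$ up to $T_c$. That temperature tends to $(y+8\pi P)/(4\pi W)$. Letting $8\pi P\to\Theta(y)$ and $u\to u_0$ gives $P_{\max}$ and $T_{\max}$.

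**Result 2.** *Under the hypotheses of Result 1, the phase diagram consists of one analytic, strictly increasing first-order line between small and large black holes. The line runs from $(T,P)=(0,0)$ to the unique critical point, whose exponents are $(\alpha,\beta,\gamma,\delta)=(0,\frac12,1,3)$. There is no triple point, and no zeroth-order or reentrant transition. Moreover,*

$$T_c<T_{\max},\qquad P_c<P_{\max},$$

*and both bounds are approached as $(Q,J)\to(0,0)$.*

In Einstein gravity, by contrast, $T_c$ and $P_c$ diverge in this limit.

For a single term in Eq. (2), we have $E_*=\eta^{-1/n}E_P$ and

$$A(u_*)=nz_*\,[1-(n-2)z_*],\qquad z_*=1-m^2/E_*^2 .\tag{28}$$

When $(n-2)z_*\le1$, which includes all $n\le3$, the bounds are

$$T_{\max}=\frac{\sqrt{E_*^2-m^2}}{4\pi},\qquad P_{\max}=\frac{E_*^2}{8\pi n}.\tag{29}$$

For $m=0$ and $n>3$ they are

$$T_{\max}=\frac{(n-2)\,u_0}{2\pi(n-1)},\qquad P_{\max}=\frac{(n-2)\,u_0^2}{8\pi n},\qquad u_0=E_*\Big[\frac2{(n-1)(n-2)}\Big]^{1/n}.\tag{30}$$

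As a check, take $n=2$ and $J=0$, with $G_0=E_P^{-2}$. Then $W\propto\sqrt{y+\eta G_0y^2}$, and the condition $Y'W''=Y''W'$ becomes

$$\xi^3\equiv(1+2\eta G_0y)^3=1+\eta G_0/Q^2 .\tag{31}$$

The critical point is

$$r_c^2=2Q^2(1+\xi+\xi^2),\qquad T_c=T_{\max}\frac{(\xi^2-1)^{3/2}}{\xi^3-1},\qquad P_c=P_{\max}\frac{(\xi-1)(2\xi+1)}{2(1+\xi+\xi^2)} .$$

For $Q=\eta G_0=1$ and $m=0$, this gives the values $T_c\approx0.0358$ and $P_c\approx0.0024$ of Ref. [7]. Since $\xi>1$, the positivity restriction on $Q$ and $\eta$ stated there always holds for $\eta>0$.

The sign condition in Eq. (2) cannot be dropped. For $\eta<0$, Eq. (31) has no solution in the allowed range $0<y<1/(|\eta|G_0)$ when $Q^2\le|\eta|G_0/2$.

**Fixed potential.** Now take $J=0$ and fix the electric potential, with $|\Phi|<1$. Minimizing $M-\Phi Q-TS$ over $Q$ gives $Q=\Phi r$ and

$$\mathcal G(r)=\frac{(1-\Phi^2)\,r}2+\frac{4\pi}3Pr^3-TS(r),\qquad r\ge0 .\tag{32}$$

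With the normalization (5), the point $r=0$ is thermal AdS. Measuring $T$ and $P$ in units of $1-\Phi^2$ removes $\Phi$, so the analysis also covers neutral black holes. Eq. (24) holds for $\mathcal G$, with

$$4\pi T(r)=u+\frac{8\pi P\gamma}{u},\qquad 4\pi\frac{dT}{du}=1-\frac{8\pi P}{\Theta}.\tag{33}$$

Put $T_*=T(0)=u_*/(4\pi)$ and $8\pi P_*=\Theta(u_*)$. The slope $\partial_rT$ has the sign of $8\pi P-\Theta$, and $\Theta\to0$ as $r\to\infty$. By Eq. (10) there are only two cases.

*Case $A(u_*)\ge0$.* Here $\Theta$ decreases strictly with $r$.

For $P\ge P_*$, the function $T(r)$ is increasing. The equilibrium radius is zero up to $T_*$ and then grows continuously.

For $P<P_*$, the function $T(r)$ first falls and then rises. The free energy of the large black hole decreases with $T$. It is positive at the minimum temperature and negative at $T_*$, so there is exactly one Hawking–Page transition [13], below $T_*$. The jump in $r$ is less than the positive root of $T(r)=T_*$, which tends to zero as $P\to P_*$. Thus $(T_*,P_*)$ is a tricritical point. For $n=2$ and $m=0$, the pressure $P_*$ is the one at which Ref. [5] found the temperature minimum to reach $r=0$.

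*Case $A(u_*)<0$.* Here $\Theta$ has a single nondegenerate maximum, equal to $8\pi P_{\max}>8\pi P_*$.

For $P\le P_*$ the Hawking–Page argument is unchanged, and for $P\ge P_{\max}$ the function $T(r)$ is increasing. In between, $T(r)$ rises, falls and rises again. The large black hole then competes with thermal AdS if $T\le T_*$, and with a small black hole if $T>T_*$.

The free energy difference is continuous, decreasing in $T$ and increasing in $P$, and it changes sign as before. So there is one continuous, strictly increasing first-order line, which ends at $(T_{\max},P_{\max})$. The line lies below $T_*$ at $P_*$, whereas $T_{\max}>T_*$. It therefore crosses $T_*$ at a unique pressure $P_e\in(P_*,P_{\max})$.

**Result 3.** *At fixed $|\Phi|<1$ and $J=0$, the phase diagram is one of the following.*

- *If $A(u_*)\ge0$, the Hawking–Page line ends at the tricritical point $(T_*,P_*)$. It continues as the line $T=T_*$, $P>P_*$, of continuous transitions. There is no small/large transition.*
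- *If $A(u_*)<0$, the continuous line is $T=T_*$, $P>P_e$, and it ends on the first-order line at a critical end point. For $P_e<P<P_{\max}$, heating takes thermal AdS to a small black hole and then, at first order, to a large one. The first-order line ends at the van der Waals critical point $(T_{\max},P_{\max})$.*

*For a single term in Eq. (2), the second case occurs if and only if*

$$n>3\qquad\text{and}\qquad m^2<\frac{n-3}{n-2}\,E_*^2 .\tag{34}$$

The last statement follows from Eq. (28). Einstein gravity has no critical point in this ensemble [9].

Eq. (33) also gives the singularities at $T_*$. The function $r^2=\gamma/u^2$ has a simple zero at $u_*$, and $S\simeq2\pi r/u_*$. On the continuous line, $T-T_*\propto r^2$. At $P=P_*$ this becomes $r^4$ if $A(u_*)>0$, and $r^6$ if $A(u_*)=0$. The heat capacity therefore diverges as $(T-T_*)^{-1/2}$, $(T-T_*)^{-3/4}$ and $(T-T_*)^{-5/6}$ in these three cases.

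## IV. Conclusion

We have extended the van der Waals behavior found in Ref. [7], for static black holes with $n=2$, to a proved global phase diagram. It holds for every charge and spin not both zero, every probe mass below the cutoff, and every dispersion relation of the form (2). The critical point is unique and mean-field, and rainbow gravity imposes the sharp bounds (27) on its temperature and pressure.

At fixed potential the phase diagram depends on the dispersion relation through the sign of one number, $A(u_*)$. The observation of Ref. [7] that the probe mass only rescales the thermodynamics does not extend to general $n$. For $n>3$, raising $m$ through the threshold (34) removes the small/large transition and leaves a tricritical point.

These results rest on the prescriptions $T=gT_0$ and $p=1/r$, and they compare states within the Kerr–Newman–AdS family. We have not treated dynamical instabilities, the ensemble with fixed angular velocity, or the general superluminal case.
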